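# Sharp Large-$N$ Accuracy of the Coupled Linear Two-Body Equations for Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract**

> The equivalent linear two-body method of Kim and Zubarev keeps only the lowest hyperspherical harmonic. Its errors at large $N$ are 4.5% for the McGuire-Yang problem and 8% for a Thomas-Fermi condensate. We determine the large-$N$ energy when all harmonics of degree at most $K$ are kept. For the McGuire-Yang problem the relative error tends to zero if and only if $\liminf K/N\ge\pi/6-1/2\approx0.0236$. Above this threshold it is of order $N^{-3/2}$, and we find its exact coefficient. For a dilute repulsive gas in an anisotropic trap we obtain the limiting energy for every growth rate of $K$, without a pseudopotential. It is exact if and only if $K/N^{3/2}\to\infty$.

## I. Introduction

In this paper we find how far the equivalent linear two-body (ELTB) method of Kim and Zubarev [1] must be extended to become exact for a large number $N$ of bosons. Following Feshbach and Rubinow [2], they restricted the variational principle to functions of a few collective variables, in their case one or three hyperradii (see also [3]). For the McGuire-Yang (MY) problem [4] this gives the fraction $3/\pi$ of the binding energy at large $N$. For a trapped condensate the Thomas-Fermi energy is missed by 8%, even after the Born scattering length is replaced by the true one. They proposed adding higher hyperspherical harmonics, but expected slow convergence and gave no estimate.

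The convergence of such expansions has long been studied at fixed $N$ [5]. For growing $N$, Timofeyuk [6] found that it improves for soft Gaussian forces. The closest work is that of Timofeyuk and Baye [7], who solved the coupled MY equations numerically for up to 100 bosons. They fitted an error $a_0/(a_1+K)$ for $N=3$, but could not fix the parameters of such a law for larger $N$. For condensates, Sørensen [8] argued heuristically that $K$ must reach the ratio of the hyperradius to the range of the force. Pair-correlated [8,9] and mean-field [10] angular functions have been used numerically instead.

The exact limiting energies are known. They are given by Hartree theory for the MY problem [11] and by Gross-Pitaevskii (GP) theory for the trap [12,13]. We know of no earlier theorem giving the energy of the truncated expansion when $N$ and $K$ grow together.

We set $\hbar=m=1$. In $\mathbb R^d$, let $L$ be the operator equal to $K'+(d-2)/2$ on harmonics of degree $K'$. On the reduced function $\rho^{(d-1)/2}\Psi$, the operator $T=-\Delta$ acts as
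$$T=-\partial_\rho^2+(L^2-\tfrac14)/\rho^2 .\tag{1}$$
Let $\Pi_K$ project on degrees at most $K$, and put $L_K=K+(d-2)/2$. We study
$$E_{N,K}=\inf\{\langle\Psi,H\Psi\rangle:\ \Psi\text{ symmetric},\ \|\Psi\|=1,\ \Pi_K\Psi=\Psi\}.\tag{2}$$
This principle gives finitely many coupled linear hyperradial equations, and $K=0$ is the ELTB equation. Each $E_{N,K}$ is an upper bound on the exact energy $E_N$. We call a quantity *negligible* if it is $O(N^{-n})$ for every $n$.

In Section II we find the threshold for the MY problem, and in Section III the error above it. Section IV treats the anisotropic trap, and Section V proves the lower bound needed there. Section VI summarizes the results. Technical estimates are derived in the Appendices.

## II. McGuire-Yang $N$-body Problem

Consider
$$H=-\frac12\sum_i\partial_i^2+c\sum_{i<j}\delta(x_{ij}),\qquad x_{ij}=x_i-x_j,\quad c<0,$$
with the center of mass $\bar x$ removed. Here $d=N-1$ and $\rho^2=\sum_i(x_i-\bar x)^2$. The ratio $E_{N,K}/E_N$ is independent of $c$, so we take $c=-2/N$. The normalized ground state and its energy are [4]
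$$\Psi_0\propto e^{-\zeta/N},\qquad \zeta=\sum_{i<j}|x_{ij}|,\qquad E_N=-\frac{N^2-1}{6N}.\tag{3}$$
For a normalized orbital $\phi$ write $\sigma=\|x\phi\|$ and $\eta=\|\phi'\|$.

**Theorem 1.** *If $K/N\to\kappa\in[0,\infty]$, then*
$$\lim\frac{E_{N,K}}N=e(\kappa):=\inf\Big\{\tfrac12\eta^2-\int|\phi|^4:\ \sigma\eta\le\kappa+\tfrac12\Big\}.\tag{4}$$
*Moreover, $E_{N,K}/E_N\to1$ if and only if $\kappa\ge\kappa_c=\pi/6-1/2$.*

For the upper bound we use $\Pi_K\phi^{\otimes N}$ as a trial function. By Appendix A it suffices to consider orbitals for which the projection changes the norm and energy negligibly. The center-of-mass kinetic energy is nonnegative, so $\limsup E_{N,K}/N\le e(\kappa)$.

The unconstrained minimum in (4) is $-1/6$. Up to translations and phases it is attained only at $\phi=2^{-1/2}\operatorname{sech}x$ [14]. For $\kappa=\infty$ the lower bound therefore follows from (3).

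For finite $\kappa$ we drop $-\partial_\rho^2$ in (1). For a normalized angular function $Y$, let $A=\langle Y,(L^2-\frac14)Y\rangle$ and let $-B/\rho$ be its potential energy. Then
$$E_{N,K}\ge\min_{Y,\rho}\Big(\frac A{2\rho^2}-\frac B\rho\Big),\tag{5}$$
where $Y$ is symmetric and has degree at most $K$.

Take a minimizing $Y$. We have $A\asymp N^2$. The minimum equals $-B^2/2A$ and is at most $E_{N,0}$, so $B\ge C^{-1}N^{3/2}$. The inequality $H\ge E_N$, applied to the state (A.2) at radius $\sqrt N$, gives $B\le CN^{3/2}$. Hence the optimal radius $A/B$ is of order $\sqrt N$.

Now form the state $\Phi_N$ of (A.2) at the optimal radius. Its energy equals the right side of (5) up to $o(N)$, and its energy per particle is
$$\tfrac12\langle-\partial_1^2\rangle-(1-N^{-1})\langle\delta(x_{12})\rangle .$$
By Appendix A, its density matrices converge along a subsequence to a mixture of product states with $\sigma\eta\le\kappa+\frac12$. The kinetic term is lower semicontinuous. The contact term converges, because at bounded kinetic energy smoothing $\delta$ over a length $\epsilon$ changes it by $O(\epsilon^{1/2})$. This proves (4).

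For finite $\kappa$ the infimum is attained. Indeed, $e(\kappa)<0$ and $\int|\phi|^4\le\eta$, so along a minimizing sequence $\eta$ is bounded above and away from zero. Then $\sigma$ is bounded and the sequence is precompact in $L^2\cap L^4$. Thus $e(\kappa)=-1/6$ exactly when a soliton satisfies the constraint. The centered soliton has the least $\sigma$, with
$$\sigma^2=\pi^2/12,\qquad\eta^2=1/3,\qquad\sigma\eta=\pi/6 .$$
This completes the proof.

For $\kappa=0$ only Gaussians are admissible, and $e(0)=-1/2\pi$. Therefore the 4.5% error of [1] survives every truncation with $K=o(N)$, while $K=0.024N$ removes it.

## III. Error in the Large $N$ Limit

**Theorem 2.** *If $K/N\to\kappa$ with $\kappa_c<\kappa<\infty$, then*
$$1-\frac{E_{N,K}}{E_N}=(1+o(1))\left[\frac{3N}8\Big(L_K^2-\frac{\pi^2N^2}{36}\Big)\right]^{-1/2},\qquad L_K=K+\frac{N-3}2 .\tag{6}$$

The cusp of a contact interaction is known to control the truncation error in orbital bases [15]. We shall show that $\Pi_K$ acts as a cutoff on the relative momentum of a pair, at the value $k_0$ defined by
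$$\ell(k_0)=\kappa+\tfrac12,\qquad \ell(k)^2=\frac{\pi^2}{12}\Big(\frac13+\frac{2k^2}N\Big).\tag{7}$$
Note that $k_0$ is a constant times $\sqrt N$.

Let $\mathbb E$ and $\|\cdot\|_p$ refer to the probability density $\Psi_0^2$. For real $F$,
$$\langle F\Psi_0,(H-E_N)F\Psi_0\rangle=\tfrac12\mathbb E|\nabla F|^2 .\tag{8}$$
Fix a small $\delta>0$ and a smooth even function $0\le\chi\le1$, equal to 1 for $|k|\le1-\delta$ and to 0 for $|k|\ge1$. Define
$$w_P(x)=\int\frac{1-\chi(k/P)}{\pi k^2}e^{ikx}dk=P^{-1}w_1(Px),\qquad W_P=\frac1N\sum_{i<j}w_P(x_{ij}).$$
The functions $w_1$ and $w_1'$ are bounded and decay rapidly. The function $u_P=|x|+w_P$ is smooth, with $u_P''=\pi^{-1}\int\chi(k/P)e^{ikx}dk$. Since $w_P$ is positive definite, $W_P\ge-w_P(0)/2\ge-C/P$.

We smooth the ground state by putting
$$M=N^{0.32},\qquad S=\frac\zeta N+W_M,\qquad \Psi_M=e^{-W_M}\Psi_0\propto e^{-S}.$$
Appendix C shows that, for every $n$ and uniformly for $|k|\le k_0/\delta$,
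$$\big\|(L^2/N^2-\ell(k)^2)^n\,e^{ikx_{12}}\Psi_M\big\|=O(N^{-n/100}).\tag{9}$$
Appendix B gives, for every finite $p$ and for $P\asymp\sqrt N$,
$$\|W_M\|_p+\|\nabla W_M\|_p=O(N^{-0.14}),\qquad\|W_P\|_p+\|\nabla W_P\|_p=O(N^{-1/4}).\tag{10}$$
It also gives, when $f$ is a fixed linear combination of functions $w_P$ with $P/k_0$ fixed,
$$\mathbb E\Big|\nabla\frac1N\sum_{i<j}f(x_{ij})\Big|^2=\frac13\int f'^2+o(N^{-1/2}).\tag{11}$$

*Upper bound.* Take $P=(1-\delta)k_0$ and
$$F_0=e^{-W_M}(1+W_M-W_P).$$
Then $F_0\Psi_0$ is a superposition, of polynomially bounded total weight, of functions $e^{ikx_{ij}}\Psi_M$ with $|k|\le P$. By (7) and (9), $(1-\Pi_K)F_0\Psi_0$ has negligible norm. Its $H^1$ norm is also negligible, because $T$ commutes with $\Pi_K$ and $\|TF_0\Psi_0\|$ is polynomially bounded. We may therefore use $F_0$ in (8).

Differentiation gives
$$\nabla F_0=-e^{-W_M}\big[\nabla W_P+(W_M-W_P)\nabla W_M\big].$$
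Since $|e^{-W_M}-1|\le C|W_M|$, Eq. (10) implies
$$\|F_0-1\|_2\to0,\qquad\|\nabla F_0+\nabla W_P\|_2=O(N^{-0.28}).\tag{12}$$
By Plancherel's formula,
$$k_0\int w_P'^2=\frac{2k_0}\pi\int\frac{(1-\chi(k/P))^2}{k^2}dk\longrightarrow\frac4\pi\qquad(\delta\to0).$$
Equations (8), (11) and (12) now give $\limsup k_0(E_{N,K}-E_N)\le2/(3\pi)$.

*Lower bound.* Let $F\Psi_0$ be a real normalized trial function in (2), with energy within $N^{-1}$ of $E_{N,K}$ and with $\mathbb EF\ge0$. The upper bound gives $\|\nabla F\|_2=O(N^{-1/4})$, so $\mathbb EF\to1$ by the Poincaré inequality (B.1). Put $J=F-(\mathbb EF/\mathbb EF_0)F_0$. It has mean zero, and hence
$$\|J\|_2\le C\|\nabla J\|_2=O(N^{-1/4}).$$

Define
$$G=W_{P_1}-W_{P_2},\qquad P_1=k_0/(1-\delta)^2,\quad P_2=k_0/\delta .$$
The function $\Psi_M\Delta G$ is a superposition of functions $e^{ikx_{ij}}\Psi_M$ with $k_0/(1-\delta)\le|k|\le k_0/\delta$. By (9), $\Pi_K(\Psi_M\Delta G)$ is negligible. So is $(1-\Pi_K)J\Psi_0$, and therefore so is $\mathbb E[Je^{-W_M}\Delta G]$. Integration by parts gives, up to a negligible term,
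$$\mathbb E[e^{-W_M}\nabla J\cdot\nabla G]=\mathbb E[Je^{-W_M}(2\nabla S-\nabla W_M)\cdot\nabla G].\tag{13}$$
Appendix B shows that
$$\|\nabla S\cdot\nabla G\|_2=O(N^{-1/2}\log N).\tag{14}$$

By (10) and (14), the right side of (13) is $o(N^{-1/2})$. Removing $e^{-W_M}$ on the left also costs $o(N^{-1/2})$. Using (12), we obtain
$$\|\nabla F\|_2\|\nabla G\|_2\ge\mathbb E[\nabla W_P\cdot\nabla G]-o(N^{-1/2}).$$
Let $N\to\infty$ and then $\delta\to0$. By (11), $k_0\|\nabla G\|_2^2\to4/(3\pi)$ and $k_0\|\nabla(W_P-G)\|_2^2\to0$. Thus $\liminf k_0\|\nabla F\|_2^2\ge4/(3\pi)$.

The two bounds give
$$E_{N,K}-E_N=\frac{2+o(1)}{3\pi k_0},\qquad k_0^2=\frac{6N}{\pi^2}\Big[(\kappa+\tfrac12)^2-\frac{\pi^2}{36}\Big].$$
Division by $|E_N|\sim N/6$ proves (6).

The relative error is thus of order $N^{-3/2}$, compared with $1-3/\pi$ for the ELTB equation and $2/(N+1)$ for Hartree theory [11]. Equation (6) has no adjustable constant. At $K=20$ it gives 1.38% for $N=20$ and 0.37% for $N=100$. The energies published in Table 4 of [7] have errors of 1.30% and 0.39%.

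## IV. Anisotropic Trap

We now consider
$$H=\sum_i\Big(-\frac12\Delta_i+\frac12\sum_{\alpha=1}^3\omega_\alpha^2x_{i\alpha}^2\Big)+\sum_{i<j}N^2v(N\mathbf r_{ij}),\tag{15}$$
with $\omega_\alpha>0$. The potential $v\ge0$ is continuous, radial, compactly supported and not identically zero. This scaling keeps $N$ times the scattering length fixed.

As in Eq. (77) of [1], each axis has its own hyperradius $\rho_\alpha^2=\sum_ix_{i\alpha}^2$ and operators $L_\alpha$, $T_\alpha$, with $d=N$. The projection $\Pi_K$ now restricts all three degrees.

For a box $B=\{|k_\alpha|\le\Lambda_\alpha\}$ with $0\le\Lambda_\alpha\le\infty$, define
$$4\pi a(B)=\inf\Big\{\int|\nabla w|^2+v|1-w|^2:\ w\in\dot H^1(\mathbb R^3),\ \operatorname{supp}\hat w\subset B\Big\}.\tag{16}$$
Then $a(\{0\})=(4\pi)^{-1}\int v=a_{\rm Born}$, and $a(\mathbb R^3)=a$ is the scattering length of $v$. For a normalized orbital write $\sigma_\alpha=\|x_\alpha\phi\|$ and $\eta_\alpha=\|\partial_\alpha\phi\|$.

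**Theorem 3.** *Let $K/N\to\kappa\in[0,\infty]$ and $K/N^{3/2}\to\lambda\in[0,\infty]$. Then*
$$\lim\frac{E_{N,K}}N=\inf\Big\{\frac12\sum_\alpha(\eta_\alpha^2+\omega_\alpha^2\sigma_\alpha^2)+2\pi a(B_\phi)\int|\phi|^4:\ \sigma_\alpha\eta_\alpha\le\kappa+\tfrac12\text{ for all }\alpha\Big\},\tag{17}$$
*where $B_\phi=\{|k_\alpha|\le\lambda/(\sqrt2\sigma_\alpha)\}$. Moreover, $E_{N,K}/E_N\to1$ if and only if $\lambda=\infty$.*

For the upper bound we use a function of the pair-additive type employed in [8,9],
$$\Psi=(1-W)\Phi,\qquad\Phi=\phi^{\otimes N},\qquad W=\sum_{i<j}w(N\mathbf r_{ij}).\tag{18}$$
If $\lambda=0$, take $w=0$ and choose $\phi$ as in Appendix A. If $\lambda>0$, then $\kappa=\infty$. By density we may take $\phi$ Schwartz and $w$ real and even, with $\hat w$ smooth and compactly supported in the interior of $B_\phi$.

Then $W\Phi$ is a superposition of functions $e^{iN\mathbf k\cdot\mathbf r_{ij}}\Phi$. In each of them, for any $\epsilon>0$,
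$$\rho_\alpha\le(\sigma_\alpha+\epsilon)\sqrt N,\qquad\sqrt{T_\alpha}\le\sqrt2N|k_\alpha|+C\sqrt N,$$
except with negligible probability. Since $\sqrt2\sigma_\alpha|k_\alpha|<\lambda$, Eq. (A.1) shows that projecting $\Psi$ changes its norm and energy negligibly.

Integrating a factor $w$, $\nabla w$ or $v$ with argument $N\mathbf r_{ij}$ over one of its particles gives $O(N^{-3})$. Counting indices, we find $\|W\Phi\|^2=O(N^{-1})$ and
$$\|\Phi\nabla W\|^2=N\int|\nabla w|^2\int|\phi|^4+o(N).$$
The same counting shows that the following are all $O(1)$:
$$\|W\nabla\Phi\|^2,\qquad\|W\rho_\alpha\Phi\|^2,\qquad\langle\nabla\Phi,\Phi\nabla W\rangle,\qquad\sum_{i<j}N^2\int v(N\mathbf r_{ij})\,|W-w(N\mathbf r_{ij})|^2|\Phi|^2 .$$
The energy per particle of (18) therefore tends to
$$\frac12\sum_\alpha(\eta_\alpha^2+\omega_\alpha^2\sigma_\alpha^2)+\frac12\Big(\int|\nabla w|^2+v(1-w)^2\Big)\int|\phi|^4 .\tag{19}$$
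This proves the upper bound in (17).

For $\lambda=\infty$ the lower bound follows from the theorem of Lieb, Seiringer and Yngvason [12]. It states that $E_N/N\to e_{\rm GP}$, the unconstrained infimum in (17) with $a(B_\phi)$ replaced by $a$. Finite $\lambda$ is treated in Section V.

To prove the last assertion, note that $a(B)>a$ for bounded $B$. The infimum (16) is attained at an analytic function. The unique unrestricted minimizer equals $a/r$ outside a ball, so it cannot be analytic on $\mathbb R^3$. At bounded energy, $\sigma_\alpha$ and $\int|\phi|^4$ are bounded away from zero. Hence (17) exceeds $e_{\rm GP}$ whenever $\lambda<\infty$.

The expansion thus passes through the following stages.

| Degree | Limiting energy |
|---|---|
| $K\ll N$ | Gaussian energy, Eq. (55) of [1], with $a_{\rm Born}$ |
| $K\sim\kappa N$ | GP energy with $a_{\rm Born}$ and bounded uncertainty products |
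| $N\ll K\ll N^{3/2}$ | GP energy with $a_{\rm Born}$ |
| $K\sim\lambda N^{3/2}$ | GP energy with $a(B_\phi)$ |
| $K\gg N^{3/2}$ | exact GP energy |

In the third stage the energy has a plateau at a wrong value.

The last stages can be avoided by multiplying all basis functions by the fixed factor $1-W$, with $w$ within $\epsilon$ of optimal in (16) for $B=\mathbb R^3$. Apply (19) to $(1-W)\Pi_K\Phi$. The limiting energy is then within $C\epsilon$ of $e_{\rm GP}$ as soon as $\kappa+\frac12$ exceeds the three uncertainty products of the GP orbital.

## V. Lower Bound for the Trap

Let $\lambda<\infty$. We replace $v$ by a soft potential at the cost of kinetic energy, as Dyson did [16], and pass to the limit with the de Finetti theorem, as in [13]. The new point is that the replacement must retain the truncation. We also use the spatial splitting of kinetic energy from [17], and treat frozen particles as small obstacles, as in [18].

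Drop the three radial derivatives, and minimize over the angular function $Y$ and the radii $\rho_\alpha^0$. All remaining terms are nonnegative and their sum is $O(N)$. Along a subsequence, therefore, $(\rho^0_\alpha)^2/N\to s_\alpha\in(0,\infty)$. Let $\Phi_N$ and $\mu$ be as in Appendix A, and put
$$v_n(\mathbf r)=\min\{v(\Gamma\mathbf r):\ \Gamma\text{ diagonal},\ \|\Gamma-1\|\le1/n\}.$$
Then $v_n\le v$ and $v_n\to v$ uniformly. On the support of $\Phi_N$ we have $\rho_\alpha/\rho_\alpha^0\to1$. Hence, for fixed $n$,
$$E_{N,K}\ge\Big\langle\frac12\sum_\alpha T_\alpha+\sum_{i<j}N^2v_n(N\mathbf r_{ij})\Big\rangle+\frac N2\sum_\alpha\omega_\alpha^2s_\alpha-o(N),\tag{20}$$
where brackets denote expectation in $\Phi_N$.

*Two-body inequality.* Let $B$ be the box with $\Lambda_\alpha=\lambda/\sqrt{2s_\alpha}$. Let $g_{n,R}$ be the infimum of
$$\int_{r<R}\Big(|\nabla f|^2+v_n|f|^2+\frac1n\sum_\alpha(\Lambda_\alpha+1/n)^{2-2n}|\partial_\alpha^nf|^2\Big)\tag{21}$$
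over functions $f$ for which $|f|^2$ has average 1 on the ball. Clearly $g_{n,R}\le\int v$. We claim that
$$\liminf_{n\to\infty}\liminf_{R\to\infty}g_{n,R}\ge4\pi a(B).\tag{22}$$

Take near-minimizers $f$, with averages $\bar f\ge0$. The Sobolev-Poincaré inequality bounds $f-\bar f$ in $L^6$ of the ball, uniformly in $R$. Thus $\bar f\to1$ as $R\to\infty$. A subsequence converges weakly in $H^1_{\rm loc}$ to $1-w_n$ with $w_n\in\dot H^1$, and (21) is lower semicontinuous in this limit.

As $n\to\infty$, a subsequence of $w_n$ converges weakly in $\dot H^1$ to some $w$. The last term of (21) forces $k_\alpha\hat w_n\to0$ in $L^2(|k_\alpha|>\Lambda_\alpha+\epsilon)$ for every $\epsilon>0$. So $w$ is admissible in (16), and (22) follows.

*Sum over pairs.* Call a pair *active* if $r_{ij}<R/N$ and no other particle is within $2R/N$ of its midpoint. Active pairs are disjoint. Let $\nabla_{ij}=(\nabla_i-\nabla_j)/2$, so that
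$$|\nabla_{ij}\Phi_N|^2\le\tfrac12\big(|\nabla_i\Phi_N|^2+|\nabla_j\Phi_N|^2\big).$$
For disjoint pairs, the operators $\sqrt2\,\partial_{ij,\alpha}$ differentiate along orthonormal directions. By (A.3), for large $N$,
$$\int\sum_{\rm active}|\partial_{ij,\alpha}^n\Phi_N|^2\le2^{-n}\langle T_\alpha^n\rangle\le CN\,[N(\Lambda_\alpha+1/n)]^{2n-2},$$
with $C$ independent of $n$. Adding the rescaled last term of (21) for every active pair therefore costs at most $CN/n$.

Now apply (21) in the variable $N\mathbf r_{ij}$, with the midpoint and the other particles fixed. Let $U$ be the indicator of the ball of radius $R/N$, normalized to integral 1. The interaction and the kinetic energy of the active particles together contribute to (20) at least
$$\frac{g_{n,R}}N\Big\langle\sum_{\rm active}U(\mathbf r_{ij})\Big\rangle-\frac{CN}n.\tag{23}$$

For fixed $\mathbf r_2,\dots,\mathbf r_N$, particle 1 is active only on a set $\mathcal A$ of volume $O(N^{-2})$. If $\Xi$ projects its momentum on a fixed ball, then $\|\Xi1_{\mathcal A}\|=O(N^{-1})$. Hence
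$$\|1_{\mathcal A^c}\nabla_1\Phi_N\|\ge\|\Xi\nabla_1\Phi_N\|-o(1).$$
Letting the ball grow after $N\to\infty$, we see that the unused kinetic energy per particle is asymptotically at least $\frac12\int\sum_\alpha\eta_\alpha^2\,d\mu$.

*The soft potential.* Fix a small $b>0$. Call $j\ge2$ *good* if
$$\frac1N\sum_{l\ge2,\ l\ne j}\frac{1(r_{jl}<2b)}{r_{jl}}<\frac1{3R}.\tag{24}$$
Let $\beta$ be the fraction of particles $j\ge2$ that are not good. The Markov and Hardy inequalities give $\langle\beta\rangle\le CRb$.

For large $N$, a good $j$ has $r_{jl}>3R/N$ for every other $l\ge2$. So $(1,j)$ is active whenever $r_{1j}<R/N$. By symmetry, the first term of (23) is at least
$$\tfrac12Ng_{n,R}\langle\nu(\mathbf r_1)\rangle,\qquad\nu(\mathbf r)=\frac1N\sum_{j\ \rm good}U(\mathbf r-\mathbf r_j).\tag{25}$$

Divide space into cubes $Q$ of side $b$. Let $\nu_Q$ be the part of $\nu$ with centers in $Q$, and let $m_Q=\int\nu_Q$. Then
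$$\sup_{\mathbf r}\int\frac{\nu_Q(\mathbf r')}{|\mathbf r-\mathbf r'|}d\mathbf r'\le\frac7{2R}.\tag{26}$$
Indeed, the center $j$ nearest to $\mathbf r$ contributes at most $3/(2R)$. The ball around any other center $l$ is at distance at least $r_{jl}/6$ from $\mathbf r$, so (24) bounds the rest by $2/R$.

Write $f(\mathbf r)=\Phi_N(\mathbf r,\mathbf r_2,\dots,\mathbf r_N)$, and let $f_Q$ be its average on $Q$. On the doubled cube $Q^*$, which supports $\nu_Q$, we have [19]
$$|f(\mathbf r)-f_Q|\le C\int_{Q^*}\frac{|\nabla f(\mathbf r')|}{|\mathbf r-\mathbf r'|^2}d\mathbf r' .$$
The convolution of $r^{-2}$ with itself is $C/r$. Schur's test and (26) therefore give
$$\int\nu_Q|f-f_Q|^2\le\frac CR\int_{Q^*}|\nabla f|^2 .$$
With the Poincaré inequality on each cube we obtain, for any $A>0$,
$$\int\nu|f|^2\ge(1-R^{-1/2})\sum_Q\min\Big(\frac{m_Q}{b^3},A\Big)\int_Q|f|^2-C(R^{-1/2}+Ab^2)\int|\nabla f|^2 .\tag{27}$$

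Next we count all particles $j\ge2$ in $m_Q$. This increases the sum in (27) by $\int h|f|^2$, where $0\le h\le A$ and $\int h\le\beta$. The increase is at most $A\int|f|^2$. By Sobolev's inequality it is also at most $CA^{1/3}\beta^{2/3}\int|\nabla f|^2$. Use the first bound when $\beta>\sqrt{Rb}$ and the second otherwise. After integration over $\mathbf r_2,\dots,\mathbf r_N$, the increase tends to zero with $b$, uniformly in $N$.

The moments of the fraction of particles in $Q$ converge to those of $\int_Q|\phi|^2$ under $\mu$. The integrated sum is therefore asymptotically at least
$$\int d\mu(\phi)\sum_Q\min\Big(b^{-3}\int_Q|\phi|^2,A\Big)\int_Q|\phi|^2 .$$
After $N\to\infty$, let $b\to0$, $A\to\infty$, $R\to\infty$ and $n\to\infty$, in this order. Fatou's lemma and (22) give
$$\liminf\frac{E_{N,K}}N\ge\int\Big[\frac12\sum_\alpha(\eta_\alpha^2+\omega_\alpha^2s_\alpha)+2\pi a(B)\int|\phi|^4\Big]d\mu(\phi).$$
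By (A.4), almost every $\phi$ is admissible in (17) and has $\sigma_\alpha^2\le s_\alpha$. Thus $B\subset B_\phi$ and $a(B)\ge a(B_\phi)$. This completes the proof of Theorem 3.

## VI. Summary and conclusions

We have determined the large-$N$ energy of the hyperspherical extension of the ELTB method for both ground-state problems on which it was tested in [1]. Truncation at degree $\kappa N$ bounds the uncertainty product of the condensate orbital by $\kappa+\frac12$. For the MY problem this gives the threshold $\pi/6-1/2$, above which the 4.5% error is replaced by the sharp law (6). For the trap it takes $K\gg N^{3/2}$ to recover the true scattering length, and Eq. (17) describes the whole crossover.

We have not obtained a rate exactly at $\kappa_c$ or in the trap, and we have not treated attractive forces in three dimensions.

## Appendix A

Here we relate the degree of the harmonics to position and momentum.

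*Trial functions.* If $L_K\ge(1+\epsilon)\rho_*P_*$, then
$$\|(1-\Pi_K)\Theta\|\le\|1(\rho>\rho_*)\Theta\|+\|1(T>P_*^2)\Theta\|+C_\epsilon e^{-L_K/C_\epsilon}\|\Theta\|.\tag{A.1}$$
To see this, note that in the sector $L$ the Fourier transform has reduced kernel $\sqrt{P\rho}\,J_L(P\rho)$, up to a phase. For $0<z\le1$ we have [20]
$$|J_L(Lz)|\le\Big(\frac{ze^{\sqrt{1-z^2}}}{1+\sqrt{1-z^2}}\Big)^L .$$
The base is increasing in $z$ and less than 1 for $z<1$. So the kernel restricted to $\rho\le\rho_*$, $P\le P_*$ has exponentially small Hilbert-Schmidt norm in every sector $L>L_K$. This proves (A.1).

In $\phi^{\otimes N}$ with $\phi$ Schwartz, the squared radius and squared momentum along an axis are each sums of independent variables with all moments finite. They exceed their means by $\epsilon N$ with negligible probability. Removing the center of mass only decreases them. Hence $(1-\Pi_K)\phi^{\otimes N}$ is negligible if all $\sigma_\alpha\eta_\alpha<\kappa+\frac12$.

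The discarded part also has negligible energy, both here and in (18). The one-body Hamiltonian $H_0$ commutes with $\Pi_K$, the norm $\|H_0\Psi\|$ is polynomially bounded, and the interaction is form-bounded by a power of $N$ times $H_0+1$.

For $0<\kappa<\infty$, orbitals satisfying the strict inequalities are dense among the admissible ones. Given an admissible $\phi$, consider the oscillator number operators
$$\hat n_\alpha=\frac12\Big(\frac{\eta_\alpha}{\sigma_\alpha}x_\alpha^2-\frac{\sigma_\alpha}{\eta_\alpha}\partial_\alpha^2-1\Big).$$
Their means in $\phi$ are at most $\kappa$. In any orbital, $\langle\hat n_\alpha\rangle+\frac12$ bounds the uncertainty product from above. Multiply the part of $\phi$ orthogonal to the common vacuum by $t<1$, and enlarge the vacuum part to restore the norm. The means become at most $t^2\kappa$, and we may then approximate by Schwartz functions. For $\kappa=0$ the admissible orbitals are centered Gaussians, whose products have degree zero.

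*Lower bounds.* Let $Y$ be a normalized symmetric angular function of degree at most $K$. Suppose that $(\rho^0_\alpha)^2/N\to s_\alpha\in(0,\infty)$ and
$$t_\alpha:=\langle Y,(L_\alpha^2-\tfrac14)Y\rangle/(\rho_\alpha^0)^2=O(N).$$
Fix a normalized $f\in C_c^\infty(-1,1)$, and let $\Phi_N$ have the reduced wave function
$$Y\prod_\alpha f(\rho_\alpha-\rho_\alpha^0).\tag{A.2}$$
In the MY problem there is one axis, and we include the center-of-mass factor $f(\sqrt N\bar x)$.

In a sector with $t=(L_\alpha^2-\frac14)/(\rho^0_\alpha)^2\ge N/C$, we have
$$T_\alpha/t=(\rho_\alpha^0/\rho_\alpha)^2-t^{-1}\partial_{\rho_\alpha}^2 .$$
Any fixed power of this operator changes the radial factor by $O(N^{-1/2})$ in norm, uniformly over the sectors. Therefore
$$\langle T_\alpha\rangle=(1+o(1))t_\alpha,\qquad\langle T_\alpha^n\rangle\le(1+o(1))(L_K/\rho_\alpha^0)^{2n-2}t_\alpha .\tag{A.3}$$

We use the quantum de Finetti theorem in the following form [21]. If symmetric states have bounded $\langle-\Delta_1+r_1^2\rangle$, then along a subsequence every $n$-particle density matrix converges in trace norm to $\int|\phi^{\otimes n}\rangle\langle\phi^{\otimes n}|\,d\mu(\phi)$. Here $\mu$ is a probability measure on normalized orbitals.

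Keep only the terms with distinct indices in $(-\sum_i\partial_{i\alpha}^2)^n$. Lower semicontinuity and (A.3) give
$$\int\eta_\alpha^{2n}d\mu\le\big[(\kappa+\tfrac12)^2/s_\alpha\big]^n .$$
In the same way, $\int\sigma_\alpha^{2n}d\mu\le s_\alpha^n$. The center-of-mass factor has bounded moments and does not affect these limits. Letting $n\to\infty$, we find
$$\sigma_\alpha^2\le s_\alpha,\qquad\eta_\alpha^2\le(\kappa+\tfrac12)^2/s_\alpha\qquad\mu\text{-almost everywhere}.\tag{A.4}$$

## Appendix B

Here we prove (10), (11) and (14).

*The ground-state measure.* Under $\Psi_0^2$, the gaps $y_j$ between ordered particles are independent exponential variables with rates $\gamma_j=2j(N-j)/N\ge\min(j,N-j)$. This representation and the resulting uniform Poincaré inequality are familiar from rank-based diffusions [22].

For symmetric translation-invariant $F$, in the ordered sector,
$$\operatorname{Var}F\le\sum_j4\gamma_j^{-2}\,\mathbb E(\partial_{y_j}F)^2,\qquad\partial_{y_j}F=\sum_{i>j}\partial_iF=-\sum_{i\le j}\partial_iF .$$
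The discrete Hardy inequality bounds the first sum by $32\,\mathbb E|\nabla F|^2$. Applying this to signed powers of $F$ minus its median gives
$$\|F-\mathbb EF\|_p\le C_p\|\nabla F\|_p,\qquad2\le p<\infty .\tag{B.1}$$

Since $|\partial_j\log\Psi_0^2|\le2$, the conditional density of one particle given the others is at most 1. Expanding an integer power and integrating the particles one at a time, we obtain
$$\Big\|\sum_{j\ge2}|h(x_{j1})|\Big\|_p\le C_p\Big(N\int|h|+\sup|h|\Big).\tag{B.2}$$

The density of $x_{12}$ is even and log-concave, and its logarithm has Lipschitz constant at most 2. Its value at zero is $(N+1)/3N$, by the Hellmann-Feynman formula for $E_N=-c^2N(N^2-1)/24$. In particular, every moment of $x_{12}$, and hence of $x_1-\bar x$, is bounded uniformly in $N$.

Let $Z=\sum_{j\ge2}h'(x_{j1})$, with $h$ real and smooth and $h,h',h''$ bounded. For even $p$, integration by parts gives
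$$\mathbb EZ^p=-\sum_{j\ge2}\mathbb E\,h(x_{j1})\big[(p-1)Z^{p-2}h''(x_{j1})+Z^{p-1}\partial_j\log\Psi_0^2\big].$$
By Hölder's inequality,
$$\|Z\|_p\le C_p\Big\|\sum_{j\ge2}|hh''|(x_{j1})\Big\|_p^{1/2}+C_p\Big\|\sum_{j\ge2}|h(x_{j1})|\Big\|_p .\tag{B.3}$$

*Equation (10).* For $1\le P\le N$ take $h=w_P-w_N$. Then $|h|\le C/P$, $\int|h|\le C/P^2$, $|h''|\le CN$ and $\int|h''|\le C$. Apply (B.3) to $h$, and (B.2) directly to $w_N'$. Since $\|\nabla W_P\|_p\le\sqrt N\|\partial_1W_P\|_p$, this gives
$$\|\nabla W_P\|_p\le C_p(P^{-1/2}+N^{1/2}P^{-2}).$$

To bound the mean, write instead $w_P=h''$ with $\int|h|\le CP^{-4}$ and $|h|\le CP^{-3}$. This is possible because $\hat w_P$ vanishes near zero. Integrate by parts twice in $x_2$, using $\partial_2^2\log\Psi_0^2=-(4/N)\sum_{j\ne2}\delta(x_{2j})$. The result is
$$|\mathbb Ew_P(x_{12})|\le8\int|h|+4|h(0)|/N .$$
Hence $|\mathbb EW_P|\le CNP^{-4}$. These bounds and (B.1) prove (10).

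*Equation (11).* Its left side equals
$$(1-N^{-1})\,\mathbb Ef'(x_{12})^2+O(N)\,\mathbb E[f'(x_{12})f'(x_{13})].$$
The first term is $(\frac13+o(1))\int f'^2$, by the properties of the density of $x_{12}$. In the second we integrate by parts in $x_2$ and $x_3$. Its expectation is then bounded by
$$4\Big(\int|f|\Big)^2+\frac4N\int f^2=O(N^{-2}).$$

*Equation (14).* Put $\varrho(k)=\sum_je^{ikx_{j1}}$. Equation (B.3), with $h=k^{-1}\sin kx$ and $h=k^{-1}\cos kx$, gives
$$\|\varrho(k)\|_p\le C_p\min(N,\sqrt N+N/|k|).$$
Write $(w_{P_1}-w_{P_2})'=\int\gamma(k)e^{ikx}dk$. The function $\gamma$ is odd, is supported on $|k|\asymp\sqrt N$, and satisfies $|\gamma'|\le C/N$. In the Fourier representation of $\nabla S\cdot\nabla G$ we symmetrize under $k\to-k-q$ and obtain
$$\nabla S\cdot\nabla G=\frac1{2\pi iN^2}\iint\chi(q/M)\frac{\gamma(k)-\gamma(k+q)}q\,\varrho(k+q)\varrho(-k)\varrho(-q)\,dk\,dq .$$
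The difference quotient is $O(N^{-1})$, and the range of $k$ has length $O(\sqrt N)$. The first two factors $\varrho$ have $L^6$ norm $O(\sqrt N)$, and $\int_{|q|<M}\|\varrho(q)\|_6\,dq=O(N\log N)$. This proves (14).

## Appendix C

Here we prove (9). With $D=\sum_i(x_i-\bar x)\partial_i$,
$$L^2=-\rho^2\Delta+\big(D+\tfrac{N-3}2\big)^2 .$$
Put
$$X=\frac{\rho^2}N,\qquad\tau=\frac{\Delta S-|\nabla S|^2}N,\qquad\theta=\frac{(N-3)/2-DS}N,\qquad\mathcal D=\frac{D+ikx_{12}}N,$$
and let $\partial_e=\partial_1-\partial_2$. Conjugation by $\Theta=e^{ikx_{12}}\Psi_M$ gives
$$\Theta^{-1}(L^2/N^2-\ell(k)^2)\Theta=m+\mathcal R,$$
where
$$m=X(\tau+2k^2/N)+\theta^2-\ell(k)^2,$$
$$\mathcal R=\frac XN\big[2ik(\partial_eS)+2\nabla S\cdot\nabla-2ik\partial_e-\Delta\big]+(\theta+\mathcal D)^2-\theta^2 .$$
Set $\varepsilon=N^{-1/100}$. Since $|\Theta|\le C\Psi_0$, it suffices to show that $\|(m+\mathcal R)^n1\|_2=O(\varepsilon^n)$.

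*The function $m$.* By the gap representation, the $j$th ordered position relative to $\bar x$ has mean $\frac12(h_{j-1}-h_{N-j})$, where $h_j$ are the harmonic numbers. The variances of these positions sum to $\sum_jN/[4j(N-j)]=O(\log N)$. Hence
$$\mathbb EX=\frac14\int_0^1\log^2\frac t{1-t}\,dt+O(N^{-1/2})=\frac{\pi^2}{12}+O(N^{-1/2}).$$
Applying (B.1) to $\rho$ gives $\|X-\pi^2/12\|_p=O(N^{-1/2})$.

Next, $|\nabla\zeta|^2=N(N^2-1)/3$. By (10), $|\nabla S|^2/N=\frac13+O(N^{-1/2})$ in every $L^p$. Integration by parts gives
$$\mathbb E\Delta S=\frac2N\mathbb E[\nabla S\cdot\nabla\zeta]=\frac{2N}3+O(\sqrt N).$$
Equation (B.2), applied to $u_M'''$, gives $\|\nabla\Delta S\|_p=O(M\sqrt N)$. So $\|\tau-\frac13\|_p=O(M/\sqrt N)$ by (B.1).

Finally, $DS=\zeta/N+O(N/M)$, and $2\zeta/N$ is a sum of $N-1$ independent unit exponential variables. Thus $\|\theta\|_p=O(1/M)$. Altogether,
$$\|m\|_p=O(\varepsilon)\quad\text{for every finite }p.\tag{C.1}$$

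*The operator $\mathcal R$.* For a multi-index $\alpha$, let $\#\alpha$ be the number of indices $i\ge3$ with $\alpha_i>0$. Let $\mathcal C(s)$ be the class of smooth translation-invariant functions $f$ satisfying
$$\|\partial^\alpha f\|_p\le C_{|\alpha|,p}\,sM^{|\alpha|}N^{-\#\alpha}\tag{C.2}$$
for all $\alpha$ and finite $p$, uniformly in $N$ and $k$. The Leibniz and Hölder inequalities give
$$\mathcal C(s)\mathcal C(s')\subset\mathcal C(ss'),\qquad\Delta\mathcal C(s)\subset\mathcal C(sM^2),\qquad\mathbf b\cdot\nabla\mathcal C(s)\subset\mathcal C(sM).\tag{C.3}$$
The last inclusion holds for fields satisfying
$$\|\partial^\alpha b_i\|_p\le C_{|\alpha|,p}M^{|\alpha|}N^{-|\operatorname{supp}\alpha\setminus\{i\}|}.$$
In the sums over $i$ in (C.3), every index outside $\operatorname{supp}\alpha\cup\{1,2\}$ carries an extra factor $N^{-1}$, which compensates for their number.

The functions $X$, $\theta$ and $\tau$ are averages over pairs or triples of particles, and $|u_M^{(j+1)}|\le C_jM^j$ for $j\ge0$. Therefore $X,\theta\in\mathcal C(1)$ and $m\in\mathcal C(M)$. For these three functions, (C.2) holds even when the indices 1 and 2 are counted in $\#\alpha$. Also $x_{12},\partial_eS\in\mathcal C(1)$. The fields $\nabla S$, $(x_i-\bar x)$ and $NM^{-2}\nabla m$ are allowed in (C.3).

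Consequently, each of the operators
$$N^{-1}\Delta,\qquad N^{-1}\nabla S\cdot\nabla,\qquad N^{-1}D,\qquad kN^{-1}\partial_e$$
maps $\mathcal C(s)$ into $\mathcal C(s\varepsilon)$, and maps $m$ into $\mathcal C(M^3/N)\subset\mathcal C(\varepsilon^2)$. The cross terms produced by the Laplacian satisfy
$$N^{-1}\nabla m\cdot\nabla m\in\mathcal C(\varepsilon^3),\qquad N^{-1}\nabla m\cdot\nabla\mathcal C(s)\subset\mathcal C(s\varepsilon^2).$$

Let $\mathcal G_n$ consist of sums, with a number of terms independent of $N$, of products $m^jf$ with $f\in\mathcal C(\varepsilon^l)$, where $j,l\ge0$ and $j+l\ge n$. The preceding rules show that $m+\mathcal R$ maps $\mathcal G_n$ into $\mathcal G_{n+1}$. Hence $(m+\mathcal R)^n1\in\mathcal G_n$. By (C.1) and Hölder's inequality its $L^2$ norm is $O(\varepsilon^n)$, which proves (9).
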